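\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,times}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bY}{\mathbf{Y}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Chains of longer gaps between primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

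\begin{abstract}
Let $G_k(X)$ be the largest $L$ for which there are $k+1$ consecutive primes up to $X$ whose $k$ gaps are all at least $L$. We prove that
\[
G_k(X)\gg \frac1{k^2}\,\frac{\log X\,(\log\log X)^2\log\log\log\log X}{(\log\log\log X)^2}
\]
for all large $X$, uniformly in $k$ and with an effective constant. This exceeds the bound of Ford, Maynard and Tao, proved for fixed $k$, by a factor of $\log\log X/\log\log\log X$. The case $k=1$ is a recent theorem of OpenAI. For large $k$ we prove a stronger estimate, which shows that $kG_k(X)/\log X\to\infty$ whenever $k=(\log X)^{o(1)}$. The main step is to show that OpenAI's weight, which makes one set of shifts composite, leaves the expected order of magnitude of primes among the other shifts.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Write $p_1<p_2<\cdots$ for the primes. For $1\le k<\pi(X)$, we are interested in lower bounds for
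\[
G_k(X):=\max_{p_{n+k}\le X}\ \min_{1\le i\le k}\,(p_{n+i}-p_{n+i-1}).
\]
The case $k=1$ is the classical problem of large prime gaps. Building on work of Erd\H{o}s \cite{E35}, Rankin \cite{Rankin} proved that\footnote{We write $\log_j$ for the $j$-fold iterated logarithm. Other notation is collected in Section \ref{sec:notation}.}
\[
G_1(X)\gg \cR(X):=\frac{\log X\log_2X\log_4X}{(\log_3X)^2}.
\]
Ford, Green, Konyagin and Tao \cite{FGKT} and Maynard \cite{Maynard} showed that $G_1(X)/\cR(X)\to\infty$, and together \cite{FGKMT} they obtained $G_1(X)\gg\cR(X)\log_3X$. This was improved twice in 2026, first by the tilted sieve of GPT-5.6 Sol (see Freiberg's account \cite{Freiberg}), and then by OpenAI \cite{OpenAI}, whose bound
\begin{equation}\label{openai}
G_1(X)\gg \cR(X)\log_2X
\end{equation}
is the current record.

When $k\ge2$, one has to produce primes as well as composite numbers. Erd\H{o}s \cite{E49} proved that $G_2(X)/\log X$ is unbounded. Maier \cite{Maier} introduced his matrix method to show that $\limsup G_k(X)/\cR(X)>0$ for each $k$, and Pintz \cite{Pintz} showed that this upper limit is infinite. Ford, Maynard and Tao \cite{FMT} proved that
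\begin{equation}\label{fmt}
G_k(X)\gg\frac1{k^2}\cR(X)\log_3X
\end{equation}
when $k$ is fixed and $X$ is large in terms of $k$; Sono \cite{Sono} made the constant explicit. For $k$ growing with $X$, Gyarmati \cite{Gyarmati} gave the uniform bound
\begin{equation}\label{gyarmati}
G_k(X)>0.1504\,\frac{\log X}{k}.
\end{equation}
To our knowledge, \eqref{fmt} and \eqref{gyarmati} are the best estimates in the literature for $k\ge2$.

We show that gaps of the size \eqref{openai} occur in chains.

\begin{thm}\label{thm:main}
For all sufficiently large $X$ and all $1\le k<\pi(X)$,
\[
G_k(X)\gg\frac1{k^2}\,\frac{\log X\,(\log_2X)^2\log_4X}{(\log_3X)^2}.
\]
Both the implied constant and the threshold for $X$ are effective and do not depend on $k$.
\end{thm}

This is a consequence of the next estimate, which has a better dependence on $k$ once $k$ exceeds $\log_2X$. For $t\ge16$ put
\[
\Phi(t):=\frac{t\log_2t}{\log t},
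\]
so that $1\le\Phi(t)\le t$.

\begin{thm}\label{thm:uniform}
For all sufficiently large $X$ and all $1\le k<\pi(X)$,
\begin{equation}\label{uniform}
G_k(X)\gg\frac{\log X}{k}\Big(1+\frac{\log_2X}{k}\Big)\Phi(v),
\qquad\text{where } v:=16+\frac{\log_2X}{\log(k\log_2X)}.
\end{equation}
The implied constant and the threshold are again absolute and effective.
\end{thm}

If $k\le(\log_2X)^a$ for a fixed $a>0$, then $v\asymp_a\log_2X/\log_3X$, and \eqref{uniform} reads
\begin{equation}\label{polylog}
G_k(X)\gg_a\Big(\frac{\log_2X}{k^2}+\frac1k\Big)\cR(X).
\end{equation}
This gives Theorem \ref{thm:main} for $k\le(\log_2X)^2$. For larger $k$, the bound $G_k(X)\gg(\log X)/k$ contained in \eqref{uniform} is already enough. Theorem \ref{thm:uniform} also improves \eqref{gyarmati} by an unbounded factor throughout the range $k=(\log X)^{o(1)}$.

For $k=1$ we only recover \eqref{openai}. Cram\'er's model suggests that $G_k(X)\asymp\frac1k\log^2X$ for fixed $k$ (see \cite{FMT}), so one would like to have $1/k$ in place of $1/k^2$ in Theorem \ref{thm:main}. We have not been able to prove this; in \eqref{polylog} the factor $1/k$ is attained only at the scale $\cR(X)$. As in \cite{FMT}, the second factor of $k$ is the cost of ensuring that no two of the primes we produce are close together.

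We now describe the proof. Let $x$ be a small multiple of $\log X$. The bound \eqref{openai} comes from an Erd\H{o}s--Rankin sieve by the primes up to $x$, which leaves at most $\delta x$ survivors $h$, and a square weight $F(n)^2$ concentrated on those $n$ for which every $n+h$ is composite \cite[Proposition 1.2]{OpenAI}. Radomskii \cite{Radomskii} and Shatunov \cite{Shatunov} have adapted this weight to force compositeness in other problems. We apply it to only part of the set of survivors, and run the matrix argument of \cite{Maier,FMT} on the other part, with the rows weighted by $F(n)^2$.

This requires counting primes against a sieve weight whose dimension is of order $\log X$, in a progression whose modulus is a power of $X$. The logarithmic saving in the Bombieri--Vinogradov theorem is too small for a term-by-term treatment of such a weight. We use positivity instead. Each coefficient in the expansion of $F^2$ in Dirichlet characters is bounded by the principal one, so a theorem of Gallagher counts single primes with no loss in the dimension (Lemma \ref{lem:one}). A form of Selberg's sieve does the same for upper bounds on pairs of primes (Lemma \ref{lem:two}). Both counts are expressed through mean values of $F^2$ under coprimality conditions, which we estimate in Section \ref{sec:weight}.

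Up to the choice of parameters, the function $F$ is that of \cite{OpenAI}, but we prove everything that we need about it. The only results we quote are Gallagher's theorem and textbook estimates: those of Chebyshev and Mertens, and standard upper bound sieves, for which see \cite{HR}.

\subsection{Notational conventions}\label{sec:notation}

Implied constants in $O(\cdot)$, $\ll$, $\gg$ and $\asymp$ are absolute and effective unless a subscript indicates otherwise, and ``sufficiently large'' has the corresponding meaning. The notation $o(1)$ refers to the limit $x\to\infty$ and is uniform in all other parameters.

The letter $p$ always denotes a prime, $\phi$ is Euler's function, and $e(t):=e^{2\pi it}$. We write $\#\cA$ for the size of a finite set $\cA$, $1_E$ for the indicator of $E$, and $[t]$ for the set of positive integers not exceeding $t$. Random variables are printed in boldface. The number of close pairs in a finite set $\cA\subset\Z$ is denoted by
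\[
\Pi_L(\cA):=\#\{(h,h')\in\cA^2:\ 0<h'-h\le L\}.
\]

\section{Exceptional characters}

All our information on primes in progressions comes from the following result. A star on a sum restricts it to primitive characters.

\begin{lem}[Gallagher's theorem]\label{lem:gallagher}
There are effective absolute constants $c_1,c_2>0$ with the following property. Let $Y$ be sufficiently large and let $\exp(\sqrt{\log Y})\le K\le Y^{c_1}$. After omitting from the sum at most one non-principal character, which depends only on $K$, one has
\[
\sum_{q\le K}\ \sideset{}{^*}\sum_{\chi\bmod q}\Big|\sum_{a<p\le a+N}\chi(p)\log p-1_{q=1}N\Big|\ll N\exp\Big(-c_2\frac{\log Y}{\log K}\Big)
\]
for all integers $a\ge0$ and $N\ge Y/3$ with $a+N\le Y$.
\end{lem}

\begin{proof}
This is contained in \cite[Theorem 7]{Gallagher}, in the form given in \cite[Lemma 4.3]{MV}.
\end{proof}

As in \cite{FMT}, we avoid the omitted character by never using one of the primes that divide its conductor.

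\begin{cor}\label{cor:gallagher}
There is an absolute constant $C_0\ge12$ with the following property. Let $x$ be sufficiently large and put $N:=\lfloor e^{C_0x}\rfloor$. Then there is a number $B_0$, equal to $1$ or to a prime, such that for every $h\in[N]$,
\begin{equation}\label{char-sum}
\sum_{\substack{q\le e^{4x}\\ (q,B_0)=1}}\ \sideset{}{^*}\sum_{\chi\bmod q}\Big|\sum_{N+h<p\le 2N+h}\chi(p)\log p-1_{q=1}N\Big|\le\frac N2.
\end{equation}
\end{cor}

\begin{proof}
Use Lemma \ref{lem:gallagher} with $Y=3N$ and $K=e^{4x}$. Since $\log Y/\log K\ge C_0/4$, a large enough $C_0$ ensures that $K\le Y^{c_1}$ and that the resulting bound is at most $N/2$. The lower bound on $K$ holds for large $x$. Let $B_0$ be a prime factor of the conductor of the omitted character, or $1$ if no character is omitted.
\end{proof}

For the rest of the paper, $x$ is sufficiently large, $N$ and $B_0$ are as in Corollary \ref{cor:gallagher}, and
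\[
P:=\prod_{p\le x,\ p\ne B_0}p.
\]
The estimates of Chebyshev and Mertens give
\begin{equation}\label{P-size}
P\le e^{2x},\qquad \frac{P}{\phi(P)}\asymp\log x.
\end{equation}

\section{Translating a sifted interval}

Theorem \ref{thm:uniform} rests on two statements. The first chooses a class modulo $P$ that leaves a thin and evenly spread set of survivors.

\begin{thm}[A sparse sifted set]\label{thm:sift}
There is an absolute constant $V_0\ge16$ with the following property. Suppose that
\begin{equation}\label{sift-hyp}
\log^3x\le w\le x^{1/V_0},\qquad x\le y\le wx/2,\qquad x^{1/2}\le L\le y,
\end{equation}
and put $V:=\log x/\log w$. Then there is an integer $m$ for which the set
\[
\cS:=\{h\in\Z:\ y<h\le2y,\ (m+h,P)=1\}
\]
satisfies the following bounds.
\begin{itemize}
\item (Size) With absolute constants $0<c\le1\le C$,
\begin{equation}\label{S-size}
\frac{c\,y}{\Phi(V)\log x}\le\#\cS\le\frac{Cy}{\Phi(V)\log x}.
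\end{equation}
\item (Few close pairs)
\begin{equation}\label{S-pairs}
\Pi_L(\cS)\ll\frac Ly(\#\cS)^2.
\end{equation}
\end{itemize}
\end{thm}

The second is the main new ingredient. It selects an integer in the class $m\bmod P$ so as to remove the primes from one set of shifts while keeping them in another.

\begin{thm}[A selective random translate]\label{thm:translate}
There is an absolute constant $\delta>0$ with the following property. Let $m$ be an integer, and let $\cT,\cU$ be disjoint subsets of $\{h\in[x^2]:(m+h,P)=1\}$ with $\#\cU\le\delta x$. Then there is a random variable $\bn$ taking values in
\begin{equation}\label{N-def}
\cN:=\{n\in\Z:\ N<n\le2N,\ n\equiv m\pmod P\}
\end{equation}
that satisfies the following bounds.
\begin{itemize}
\item (Primes in $\cT$) For every $h\in\cT$,
\begin{equation}\label{T-one}
\PR(\bn+h\text{ is prime})\asymp\frac{\log x}{x}.
\end{equation}
\item (Prime pairs in $\cT$) For all distinct $h,h'\in\cT$,
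\begin{equation}\label{T-two}
\PR(\bn+h\text{ and }\bn+h'\text{ are prime})\ll\Big(\frac{\log x}{x}\Big)^2.
\end{equation}
\item (Almost no primes in $\cU$) For every $h\in\cU$,
\begin{equation}\label{U-one}
\PR(\bn+h\text{ is prime})\ll\frac{\log x}{x^{3/2}}.
\end{equation}
\end{itemize}
\end{thm}

Assuming these two theorems, we now derive Theorem \ref{thm:uniform}. Chains will be detected by the following pigeonhole observation, which also underlies \cite[Theorem 1]{Gyarmati}.

\begin{lem}\label{lem:blocks}
Suppose that $G_k(X)\le L$. Let $I\subset[1,X]$ be an interval, and let $j$ be the number of pairs of consecutive primes in $I$ that differ by at most $L$. Then $I$ contains at most $k(j+1)$ primes.
\end{lem}

\begin{proof}
Cut the sequence of primes in $I$ at each of the $j$ short gaps. All gaps inside a resulting block exceed $L$, so no block contains $k+1$ primes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
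Put
\[
x:=\frac{\log(X/3)}{C_0},\qquad w:=(k\log x)^3,
\]
so that $3N\le X$ and $\log x=\log_2X+O(1)$.

Suppose first that $w>x^{1/V_0}$. Then $k\ge x^{1/(4V_0)}$, so $v\ll1$ and $\log_2X\ll k$, and the claim is just that $L:=G_k(X)$ satisfies $L\gg(\log X)/k$. This follows from \eqref{gyarmati}, but we recall the short argument. Since $L\ge1$, we may assume that $k,L\le\log X$. By the upper bound sieve, the number of pairs of primes up to $X$ that differ by at most $L$ is
\[
\ll\sum_{d\le L}\frac{d}{\phi(d)}\frac{X}{\log^2X}\ll\frac{LX}{\log^2X}.
\]
Lemma \ref{lem:blocks} with $I=[1,X]$ now gives $X/\log X\ll kLX/\log^2X$, as required.

From now on $w\le x^{1/V_0}$. Then $V:=\log x/\log w$ satisfies $16\le V\le\log x$ and $V\asymp v$, so $\Phi(V)\asymp\Phi(v)$. Let $A\ge1$ be an absolute constant to be fixed at the end. Until then, implied constants do not depend on $A$, and $x$ is large in terms of $A$. With $c,C,\delta$ as in Theorems \ref{thm:sift} and \ref{thm:translate}, set
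\begin{equation}\label{y-def}
y:=\max\Big(\frac{\delta\log x}{C},\ \frac{Ak}{c}\Big)\,x\,\Phi(V),\qquad L:=\frac{y}{A^2k^2}.
\end{equation}
We have $1\le y/x\ll Ak\log^2x$, and $L\ge x/(Ak)$ with $k\le x^{1/48}$. Hence \eqref{sift-hyp} holds. Take $m$ and $\cS$ from Theorem \ref{thm:sift}. Then $\cS\subset[x^2]$, and $\#\cS\ge Akx/\log x$ by \eqref{S-size}.

If the maximum in \eqref{y-def} is attained by its first entry, then $\#\cS\le\delta x$, and we put $T:=\lceil Akx/\log x\rceil$. Otherwise $\#\cS\ll Akx/\log x$, and we put $T:=\#\cS$. In both cases
\[
T\asymp\frac{Akx}{\log x},\qquad 0\le\#\cS-T\le\delta x.
\]
A uniformly random $T$-element subset of $\cS$ contains a given pair with probability at most $(T/\#\cS)^2$. By \eqref{S-pairs}, there is therefore a set $\cT\subset\cS$ with $\#\cT=T$ and
\[
\Pi_L(\cT)\ll\frac LyT^2\ll\Big(\frac{x}{\log x}\Big)^2.
\]
Apply Theorem \ref{thm:translate} with this $\cT$ and with $\cU:=\cS\setminus\cT$. Let $\bY_1$ be the number of primes in $\bn+\cT$, let $\bY_2$ be the number of pairs of these primes that differ by at most $L$, and let $\bY_3$ be the number of primes in $\bn+\cU$. By \eqref{T-one}, \eqref{T-two} and \eqref{U-one},
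\begin{equation}\label{moments}
\E\bY_1\gg Ak,\qquad \E\bY_2\ll1,\qquad\E\bY_3\ll x^{-1/2}\log x.
\end{equation}

The interval $(\bn+y,\bn+2y]$ is contained in $(N,X]$. Its primes are coprime to $P$, so they all lie in $\bn+\cS$. At most $\bY_2+2\bY_3$ of the gaps between them have length $\le L$. If $G_k(X)\le L$, then Lemma \ref{lem:blocks} shows that we always have
\[
\bY_1\le k(1+\bY_2+2\bY_3).
\]
Taking expectations and using \eqref{moments} gives $A\ll1$. We fix $A$ so large that this is false. It follows that
\[
G_k(X)>L\gg\frac{(k+\log x)\,x\,\Phi(V)}{k^2},
\]
which is \eqref{uniform}.
\end{proof}

Theorem \ref{thm:sift} is proved in the next section, and Theorem \ref{thm:translate} in the two that follow.

\section{Sieving by small primes}

We use the Erd\H{o}s--Rankin construction, with random classes for the middle range of primes as in \cite{FGKT,FGKMT}. Assume \eqref{sift-hyp}, so that $V\ge V_0$, and put
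\[
u:=\frac{24\log V}{\log_2V},\qquad z:=x^{1/u}.
\]
If $V_0$ is large then $24\le u<V$, and so $w<z\le x^{1/24}$. Let $\cB$ be the set of integers in $(y,2y]$ that have no prime factor in $[2,w]\cup(z,x]$ other than possibly $B_0$.

\begin{lem}\label{lem:B}
Every interval of length $\ell\ge x^{1/2}$ contains $O(\ell/\log x)$ elements of $\cB$.
\end{lem}

\begin{proof}
Write $h\in\cB$ as $h=B_0^jh_1$ with $(h_1,B_0)=1$, taking $j=0$ if $B_0=1$. The $h$ with $B_0^j>x^{1/8}$ are all divisible by the least power of $B_0$ that exceeds $x^{1/8}$, so the interval contains at most $\ell x^{-1/8}+1$ of them.

Now fix $j$ with $B_0^j\le x^{1/8}$. Then $h_1>x^{7/8}$, and $h_1$ lies in an interval of length $\ell_j:=\ell/B_0^j\ge x^{3/8}$. Since $\sum_j\ell_j\le2\ell$, it suffices to show that there are $O(\ell_j/\log x)$ possibilities for $h_1$.

All prime factors of $h_1$ lie in $(w,z]\cup(x,\infty)$. If one of them, $p$, exceeds $x$, then $h_1/p<2y/x\le w$, which forces $h_1=p$. The Brun--Titchmarsh inequality gives the required bound for these $h_1$.

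Otherwise all prime factors of $h_1$ lie in $(w,z]$. Multiplying them together one at a time, we find a divisor $d$ of $h_1$ with $x^{1/8}<d\le x^{1/8}z\le x^{1/4}$. The quotient $h_1/d$ has no prime factor up to $w$, and it lies in an interval of length $\ell_j/d\ge x^{1/8}\ge w$. By the upper bound sieve, the number of such $h_1$ is
\begin{equation}\label{smooth}
\ll\frac{\ell_j}{\log w}\sum_{\substack{d>x^{1/8}\\ p\mid d\Rightarrow w<p\le z}}\frac1d.
\end{equation}
We estimate the sum by Rankin's method, with exponent $\eta:=\log u/\log z$. Since $u\le\log x$ and $z\ge\log^3x$, we have $\eta\le1/3$. By convexity, $p^\eta\le1+u\log p/\log z$ for $p\le z$. Mertens' estimates therefore bound the sum in \eqref{smooth} by
\[
x^{-\eta/8}\prod_{w<p\le z}(1-p^{\eta-1})^{-1}
\ll u^{-u/8}\exp\Big(\sum_{w<p\le z}p^{\eta-1}\Big)
\ll u^{-u/8}e^{O(u)}\,V.
\]
As $V\to\infty$ we have $u\log u\sim24\log V$ and $u/\log V\to0$. Thus the last expression is $O(1/V)$ if $V_0$ is large. Since $V\log w=\log x$, the lemma follows.
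\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sift}]
The set $\cB$ contains all primes in $(y,2y]$. Together with Lemma \ref{lem:B}, this gives
\begin{equation}\label{B-size}
\#\cB\asymp\frac{y}{\log x},\qquad \Pi_L(\cB)\ll\frac{L}{\log x}\#\cB\ll\frac Ly(\#\cB)^2.
\end{equation}
Choose a class $\mathbf{m}\bmod P$ as follows. Modulo the primes $p\mid P$ in $(w,z]$ it is uniformly and independently distributed, and modulo the other primes dividing $P$ it is zero. The corresponding sifted set $\bS$ is a subset of $\cB$, and it contains each $h\in\cB$ with probability
\[
\sigma:=\prod_{w<p\le z,\ p\ne B_0}\Big(1-\frac1p\Big)\asymp\frac{\log w}{\log z}=\frac{24}{\Phi(V)}.
\]
For distinct $h,h'\in\cB$, the difference $h-h'$ has $O(\log x)$ prime factors. Since $1-2/p\le(1-1/p)^2$ and $w\ge\log^3x$, we get
\[
\PR(h,h'\in\bS)\le\sigma^2\prod_{p\mid h-h',\ p>w}\Big(1-\frac1p\Big)^{-1}=(1+o(1))\sigma^2.
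\]
As $\sigma\#\cB\gg x/\log^2x$, the variance of $\#\bS$ is $o((\sigma\#\cB)^2)$. Hence $\frac12\sigma\#\cB\le\#\bS\le2\sigma\#\cB$ with probability $1-o(1)$. By Markov's inequality, $\Pi_L(\bS)\le3\sigma^2\Pi_L(\cB)$ with probability at least $1/2$. Any value of $\mathbf{m}$ for which both events occur satisfies \eqref{S-size} and \eqref{S-pairs}, by \eqref{B-size}.
\end{proof}

\section{Counting primes with a square weight}

In this section we reduce Theorem \ref{thm:translate} to a statement about functions on a finite cyclic group. Put
\[
D:=e^x,\qquad M:=\prod_{x^4<p\le D,\ p\ne B_0}p.
\]
Note that $(M,P)=1$, and that primes larger than $N$ are coprime to $PM$. Applying the classical inequality $\sum_{d\le t,\,(d,q)=1}\mu^2(d)/\phi(d)\ge(\phi(q)/q)\log t$ (see \cite[Chapter 3]{HR}) with $q=B_0\prod_{p\le x^4}p$, we obtain
\begin{equation}\label{Sigma}
\Sigma(t):=\sum_{d\mid M,\ d\le t}\frac1{\phi(d)}\gg\frac{\log t}{\log x}\qquad(1\le t\le D).
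\end{equation}

Functions on $\Z/M\Z$ will also be regarded as functions on $\Z$. We say that $F:\Z/M\Z\to\R$ has \emph{level} $E$ if it is a sum of functions, each depending only on $n\bmod d$ for some $d\mid M$ with $d\le E$. A product of functions of levels $E$ and $E'$ has level $EE'$. For $J\subset[x^2]$ with $\#J\le2$, let
\[
\Omega_J:=\{n\in\Z/M\Z:\ (n+h,M)=1\text{ for all }h\in J\},
\]
and let $\E_J$ denote the average over $\Omega_J$. Under this average the coordinates $n\bmod p$, for $p\mid M$, are independent, and each is uniform on $p-\#J$ classes. In particular $\E_\emptyset$ is the average over $\Z/M\Z$.

\begin{thm}[A selective weight]\label{thm:weight}
There is an absolute constant $\delta\in(0,1]$ with the following property. For every $\cU\subset[x^2]$ with $\#\cU\le\delta x$, there is a function $F$ of level $D$ such that
\begin{alignat}{2}
\E_JF^2&=1+O(x^{-1/2})&\qquad&\text{for all }J\subset[x^2]\setminus\cU\text{ with }\#J\le2,\label{F-free}\\
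\E_{\{h\}}F^2&\ll x^{-1/2}&&\text{for all }h\in\cU.\label{F-kill}
\end{alignat}
\end{thm}

The passage from these averages to sums over the set $\cN$ of \eqref{N-def} is made by three lemmas. They use nothing about $F$ except its level.

\begin{lem}[Total mass]\label{lem:zero}
If $F$ has level $D^2$, then
\[
\sum_{n\in\cN}F(n)^2=(1+o(1))\frac NP\,\E_\emptyset F^2.
\]
\end{lem}

\begin{proof}
Write $F(n)=\sum_\alpha c_\alpha e(\alpha n)$, where $\alpha\in\R/\Z$ runs over the fractions whose denominator divides $M$ and is at most $D^2$. There are at most $D^4$ of these, and $\sum|c_\alpha|^2=\E_\emptyset F^2$. If $\alpha\ne\alpha'$, then $P(\alpha-\alpha')$ is non-zero modulo $1$ and has denominator at most $D^4$, so $\sum_{n\in\cN}e((\alpha-\alpha')n)\ll D^4$. Expanding the square and using the Cauchy--Schwarz inequality, we find that
\[
\sum_{n\in\cN}F(n)^2=\Big(\frac NP+O(D^8)\Big)\sum_\alpha|c_\alpha|^2.
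\]
Finally, $N/P\gg D^{10}$ by \eqref{P-size}, as $C_0\ge12$.
\end{proof}

\begin{lem}[One prime]\label{lem:one}
If $F$ has level $D$, and $h\in[x^2]$ satisfies $(m+h,P)=1$, then
\[
\sum_{\substack{n\in\cN\\ n+h\text{ prime}}}F(n)^2\asymp\frac{\log x}{x}\,\frac NP\,\E_{\{h\}}F^2.
\]
\end{lem}

\begin{proof}
On the group $(\Z/PM\Z)^\times$, consider the function
\[
W(a):=1_{a\equiv m+h\ (\mathrm{mod}\ P)}\,F(a-h)^2,
\]
and expand it in characters as $W=\sum_\chi\widehat W(\chi)\chi$. Here $\widehat W(\chi)$ is the mean of $W\overline\chi$. Since $W\ge0$, for every $\chi$ we have
\begin{equation}\label{positivity}
|\widehat W(\chi)|\le\widehat W(\chi_0)=\frac{\E_{\{h\}}F^2}{\phi(P)},
\end{equation}
where $\chi_0$ is the principal character.

As $F^2$ has level $D^2$, the function $W$ is a sum of functions that factor through groups $(\Z/Pd\Z)^\times$ with $d\mid M$ and $d\le D^2$. So every $\chi$ with $\widehat W(\chi)\ne0$ has conductor at most $PD^2\le e^{4x}$. This conductor divides $PM$ and is therefore coprime to $B_0$. Distinct characters modulo $PM$ are induced by distinct primitive characters, with which they agree at all primes exceeding $N$. From \eqref{char-sum} and \eqref{positivity} we conclude that
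\[
\Big|\sum_{N+h<p\le2N+h}W(p)\log p-N\widehat W(\chi_0)\Big|\le\frac N2\widehat W(\chi_0).
\]
In this sum $\log p\asymp x$, so the lemma follows from \eqref{P-size}.
\end{proof}

The next lemma is a variant of the weighted large sieve inequalities of Bombieri and Davenport \cite{BD} and Selberg \cite{Selberg}. In its proof, each orthogonal component of $F$ receives its own Selberg weight.

\begin{lem}[Two primes]\label{lem:two}
If $F$ has level $D$, and $J=\{h,h'\}\subset[x^2]$ with $h\ne h'$, then
\[
\sum_{\substack{n\in\cN\\ n+h,\ n+h'\text{ prime}}}F(n)^2\ll\Big(\frac{\log x}{x}\Big)^2\frac NP\,\E_JF^2.
\]
\end{lem}

\begin{proof}
Every $n$ in the sum reduces to an element of $\Omega_J$. By Lemma \ref{lem:zero}, it is enough to find a function $\widetilde F$ of level $D^2$ that agrees with $F$ on $\Omega_J$ and satisfies
\begin{equation}\label{extension}
\E_\emptyset\widetilde F^2\ll\Big(\frac{\log x}{x}\Big)^2\E_JF^2.
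\end{equation}

We have $\Omega_J=\prod_{p\mid M}\Omega^{(p)}$, where $\Omega^{(p)}:=(\Z/p\Z)\setminus\{-h,-h'\}$. Splitting the functions on each $\Omega^{(p)}$ into constants and functions of mean zero gives an orthogonal decomposition
\[
F=\sum_{d\mid M}F_d\quad\text{on }\Omega_J,\qquad \E_JF^2=\sum_{d\mid M}\E_JF_d^2.
\]
Here $F_d$ is a function on $\prod_{p\mid d}\Omega^{(p)}$ with mean zero in each of its coordinates. Since $F$ has level $D$, we have $F_d=0$ for $d>D$. Extend $F_d$ by zero to a function on $\Z/d\Z$.

For $f\mid M$ put
\[
g(f):=\prod_{p\mid f}\frac2{p-2},\qquad \xi_f(n):=\prod_{p\mid f}\Big(\frac p{p-2}1_{n\bmod p\,\in\,\Omega^{(p)}}-1\Big).
\]
The functions $\xi_f$ are orthogonal on $\Z/M\Z$. Also $\E_\emptyset\xi_f^2=g(f)$, and $\xi_f=g(f)$ on $\Omega_J$. Hence, if we define
\[
\Gamma_d:=\sum_{f\mid M/d,\ f\le D}g(f),\qquad \nu_d:=\frac1{\Gamma_d}\sum_{f\mid M/d,\ f\le D}\xi_f,
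\]
then $\nu_d=1$ on $\Omega_J$ and $\E_\emptyset\nu_d^2=1/\Gamma_d$. The function
\[
\widetilde F:=\sum_{d\mid M,\ d\le D}F_d\,\nu_d
\]
has level $D^2$ and agrees with $F$ on $\Omega_J$.

Its summands are orthogonal on $\Z/M\Z$. Indeed, suppose that $p\mid d$ and $p\nmid d'$, and let only the coordinate $n\bmod p$ vary. Then $F_d\nu_d$ is supported on $\Omega^{(p)}$ and has sum zero, while $F_{d'}\nu_{d'}$ is constant on $\Omega^{(p)}$. Moreover, $F_d$ and $\nu_d$ depend on disjoint sets of coordinates. It follows that
\[
\E_\emptyset\widetilde F^2=\sum_d\frac{\E_JF_d^2}{\Gamma_d}\prod_{p\mid d}\Big(1-\frac2p\Big)\le\frac{\E_JF^2}{\Gamma_1},
\]
because $\Gamma_1\le\Gamma_d\sum_{f\mid d}g(f)=\Gamma_d\prod_{p\mid d}(1-2/p)^{-1}$.

To bound $\Gamma_1$ from below, expand $\Sigma(\sqrt D)^2$ and group the pairs of divisors by their least common multiple $f$. This gives
\[
\Sigma(\sqrt D)^2\le\sum_{f\mid M,\ f\le D}\ \prod_{p\mid f}\Big(\frac{2}{p-1}+\frac1{(p-1)^2}\Big)\le\Gamma_1.
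\]
Now \eqref{Sigma} yields $\Gamma_1\gg(x/\log x)^2$, which proves \eqref{extension}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:translate}, assuming Theorem \ref{thm:weight}]
Take $\delta$ and $F$ from Theorem \ref{thm:weight}. By Lemma \ref{lem:zero} and the case $J=\emptyset$ of \eqref{F-free}, we have $\sum_{n\in\cN}F(n)^2=(1+o(1))N/P$. Let $\bn$ take each value $n\in\cN$ with probability proportional to $F(n)^2$. Lemma \ref{lem:one} gives \eqref{T-one} when combined with \eqref{F-free}, and \eqref{U-one} when combined with \eqref{F-kill}. Lemma \ref{lem:two} and \eqref{F-free} give \eqref{T-two}.
\end{proof}

\section{Building the weight}\label{sec:weight}

Our last task is to prove Theorem \ref{thm:weight}. Following \cite{OpenAI}, we take a divisor sum of mean one that vanishes on the integers coprime to $M$, multiply its translates by the elements of $\cU$, and truncate the product to level $D$. The choice of coefficients below, and the cancellation behind \eqref{F-kill}, come from that paper. The additional point is \eqref{F-free}: conditioning on shifts outside $\cU$ has almost no effect on the mean of $F^2$.

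Put $R:=e^{\sqrt x}$ and
\[
\beta:=\sum_{d\mid M,\ 1<d\le R}\frac1{\phi(d)\log d}.
\]
Using $1/\log d\ge\int_{\log d}^{\sqrt x}t^{-2}\,dt$ and then \eqref{Sigma}, we see that for some absolute $c_3>0$,
\[
\beta\ge\int_{\log x}^{\sqrt x}\frac{\Sigma(e^t)-1}{t^2}\,dt\ge\frac{c_3}{\log x}\log\frac{\sqrt x}{\log x}-\frac1{\log x}\gg1.
\]
Fix an absolute constant $\delta\in(0,1]$ such that $\beta\ge4\delta$ for all large $x$, and let $\cU\subset[x^2]$ satisfy $\#\cU\le\delta x$.

For $d\mid M$ define
\[
\lambda(d):=\begin{cases}1&\text{if }d=1,\\ -1/(\beta\log d)&\text{if }1<d\le R,\\ 0&\text{if }d>R.\end{cases}
\]
By the definition of $\beta$,
\begin{equation}\label{lambda-sums}
\sum_{d\mid M}\frac{\lambda(d)}{\phi(d)}=0,\qquad\sum_{d\mid M}\frac{|\lambda(d)|}{\phi(d)}=2,\qquad\sum_{d\mid M}\frac{\lambda(d)^2\log d}{\phi(d)}=\frac1\beta.
\end{equation}
Every divisor $d>1$ of $M$ exceeds $x^4$, so $|\lambda(d)|\le1$. Thus $|\lambda(pd)|\le|\lambda(d)|$ whenever $pd\mid M$, and so for each $p\mid M$,
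\begin{equation}\label{lambda-p}
\sum_{d\mid M,\ p\mid d}\frac{|\lambda(d)|^j}{\phi(d)}\le\frac1{p-1}\sum_{d\mid M}\frac{|\lambda(d)|^j}{\phi(d)}\qquad(j=1,2).
\end{equation}

Let $Z:=\sum_{d\mid M}\lambda(d)^2/\phi(d)\ge1$, and let $(\bd_h)_{h\in\cU}$ be independent random divisors of $M$ with
\[
\PR(\bd_h=d)=\frac{\lambda(d)^2}{Z\phi(d)}.
\]
The first lemma shows that the truncation will discard very little.

\begin{lem}\label{lem:tail}
For every $\cW\subset\cU$, the product $\prod_{h\in\cW}\bd_h$ divides $M$ and is at most $e^{x/2}$ with probability $1-O(x^{-1/2})$.
\end{lem}

\begin{proof}
By \eqref{lambda-p} we have $\PR(p\mid\bd_h)\le1/(p-1)$. The probability that two of the $\bd_h$ have a common factor is therefore at most $x^2\sum_{p>x^4}(p-1)^{-2}\ll x^{-2}$.

By \eqref{lambda-sums} we have $\E\log\bd_h\le1/(4\delta)$. Since $0\le\log\bd_h\le\sqrt x$, we also have $\E(\log\bd_h)^2\le\sqrt x/(4\delta)$. So $\sum_{h\in\cW}\log\bd_h$ has mean at most $x/4$ and variance at most $x^{3/2}/4$. By Chebyshev's inequality, it exceeds $x/2$ with probability at most $4x^{-1/2}$.
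\end{proof}

For $\cW\subset\cU$, let $\cD(\cW)$ be the set of tuples $\vec d=(d_h)_{h\in\cW}$ of positive integers whose product $|\vec d|:=\prod_hd_h$ divides $M$ and is at most $D$. The entries of such a tuple are pairwise coprime. Put
\[
\psi_d(n):=\prod_{p\mid d}\frac{1-p1_{p\mid n}}{p-1},\qquad\Psi_{\vec d}(n):=\prod_{h\in\cW}\psi_{d_h}(n+h),\qquad\lambda(\vec d):=\prod_{h\in\cW}\lambda(d_h).
\]

\begin{lem}[Almost orthogonality after conditioning]\label{lem:gram}
Let $\cW\subset\cU$, and let $J\subset[x^2]\setminus\cW$ with $\#J\le2$. For any real numbers $b_{\vec d}$,
\[
\E_J\Big(\sum_{\vec d\in\cD(\cW)}b_{\vec d}\,\Psi_{\vec d}\Big)^2=\Big(1+O\Big(\frac1x\Big)\Big)\sum_{\vec d\in\cD(\cW)}\frac{b_{\vec d}^2}{\phi(|\vec d|)}.
\]
\end{lem}

\begin{proof}
For $p\mid M$, define $f_{p,0}:=1$ and $f_{p,h}(n):=\sqrt{p-1}\,\psi_p(n+h)$ for $h\in\cW$. For $i,j\in\cW\cup\{0\}$ put $\gamma_p(i,j):=\E_Jf_{p,i}f_{p,j}$, so that $\gamma_p(0,0)=1$. Let $r:=\#J$. The elements of $\cW\cup J$ are distinct modulo $p$. Hence on $\Omega_J$ the events $p\mid n+h$, for $h\in\cW$, are disjoint and have probability $1/(p-r)$ each. For distinct $h,h'\in\cW$ this gives
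\begin{align*}
\gamma_p(0,h)&=\frac1{\sqrt{p-1}}\Big(1-\frac p{p-r}\Big)=O(p^{-3/2}),\\
\gamma_p(h,h)&=\frac1{p-1}\Big(1+\frac{p(p-2)}{p-r}\Big)=1+O(p^{-1}),\\
\gamma_p(h,h')&=\frac1{p-1}\Big(1-\frac{2p}{p-r}\Big)=O(p^{-1}).
\end{align*}

A tuple $\vec d\in\cD(\cW)$ is determined by the labels $(i_p)_{p\mid M}$, where $i_p:=h$ if $p\mid d_h$, and $i_p:=0$ if $p$ divides no entry. At most $x$ labels are non-zero, since $|\vec d|\le e^x$. We have
\[
\phi(|\vec d|)^{1/2}\,\Psi_{\vec d}=\prod_{p\mid M}f_{p,i_p}.
\]
By the independence of the coordinates, the Gram matrix of these functions with respect to $\E_J$ has entries $\prod_p\gamma_p(i_p,i_p')$. Its diagonal entries are $1+O(x^{-3})$. To bound the sum of the absolute values of the entries in a row, we let the labels $i'_p$ vary freely. As $\#\cW\le x$, this sum is at most
\[
\prod_{p\mid M}\ \sum_{j\in\cW\cup\{0\}}|\gamma_p(i_p,j)|
\le\exp\bigg(O\Big(\sum_{p:\ i_p\ne0}\frac xp+\sum_{p>x^4}\frac x{p^{3/2}}\Big)\bigg)=1+O\Big(\frac1x\Big).
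\]
So the Gram matrix differs from the identity by a symmetric matrix whose absolute row sums are $O(1/x)$. Such a matrix has operator norm $O(1/x)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weight}]
Define
\[
F:=Z^{-\#\cU/2}\sum_{\vec d\in\cD(\cU)}\lambda(\vec d)\,\Psi_{\vec d},
\]
which is the constant $1$ if $\cU$ is empty. This function has level $D$. If $J$ is as in \eqref{F-free}, then Lemmas \ref{lem:gram} and \ref{lem:tail} give
\[
\E_JF^2=\big(1+O(1/x)\big)\,\PR\big((\bd_h)_{h\in\cU}\in\cD(\cU)\big)=1+O(x^{-1/2}).
\]

To prove \eqref{F-kill}, fix $h\in\cU$ and put $\cW:=\cU\setminus\{h\}$. For $n\in\Omega_{\{h\}}$ we have $\psi_d(n+h)=1/\phi(d)$ for every $d\mid M$. Summing over the entry $d_h$ first, we find that on $\Omega_{\{h\}}$,
\[
F=Z^{-\#\cU/2}\sum_{\vec d\in\cD(\cW)}\lambda(\vec d)\,\theta(|\vec d|)\,\Psi_{\vec d},
\qquad\text{where }\theta(q):=\sum_{d\mid M/q,\ d\le D/q}\frac{\lambda(d)}{\phi(d)}.
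\]
By \eqref{lambda-sums} we always have $|\theta(q)|\le2$. If $q\le e^{x/2}$, then $D/q\ge R$, and the condition $d\le D/q$ can be dropped. In that case \eqref{lambda-sums} and \eqref{lambda-p} give
\[
|\theta(q)|=\Big|\sum_{d\mid M,\ (d,q)>1}\frac{\lambda(d)}{\phi(d)}\Big|\le\sum_{p\mid q}\frac2{p-1}\ll x^{-3}.
\]
We now apply Lemma \ref{lem:gram} with $J=\{h\}$, followed by Lemma \ref{lem:tail}, to obtain
\begin{align*}
\E_{\{h\}}F^2&\ll\frac1Z\sum_{\vec d\in\cD(\cW)}\PR\big((\bd_{h'})_{h'\in\cW}=\vec d\,\big)\,\theta(|\vec d|)^2\\
&\ll x^{-6}+\PR\Big(\prod_{h'\in\cW}\bd_{h'}>e^{x/2}\Big)\ll x^{-1/2}.
\end{align*}
This is \eqref{F-kill}.
\end{proof}

Theorem \ref{thm:translate} is now proved, and with it Theorems \ref{thm:uniform} and \ref{thm:main}.

\end{document}
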